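\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Q{\mathbb Q}\def\A{\mathbb A}
\def\OO{\mathcal O}\def\bb{\mathfrak b}\def\pp{\mathfrak p}
\def\tr{\operatorname{tr}}\def\rk{\operatorname{rank}}
\def\db{\bar\partial}
\def\<{\langle}\def\>{\rangle}

\begin{document}
\title{The growth in the weight of the cohomology of a compact arithmetic hyperbolic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Millson proved that the standard cocompact arithmetic lattices of $SO(n,1)$ have cohomology with coefficients in an irreducible representation $W$ in every degree allowed by Vogan and Zuckerman, after passage to a congruence subgroup depending on $W$. We fix the lattice and let $W$ vary. We prove that his conclusion holds at every level not dividing $2$, for all but finitely many $W$. We also determine the dimension of the cohomology up to a bounded factor, uniformly in the highest weight. The exception is the pair of middle degrees for odd $n$, where we prove the lower bound only.
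\end{abstract}

\section{Introduction}

The aim of this paper is to make the nonvanishing theorem of \cite{Mi} hold on a fixed manifold, and to find the size of the groups that it shows to be nonzero. The size is given by the following polynomial. Throughout, $n\ge2$ and $N=n+1$.

\begin{dfn}
Let $\mu=(b_1,\dots,b_m)$, $m=[N/2]$, be a dominant weight of $SO(n,1)$, and let $W_\mu$ be the corresponding complex representation. Let $i(\mu)$ be the number of nonzero $b_i$, and put $|\mu|=\sum b_i$ and $\ell_i=b_i+\frac N2-i$. For $i(\mu)\le p\le n/2$ we define
$$D_p(\mu)=\prod_{i\le p}\ell_i\prod_{i<j\le p}(\ell_i^2-\ell_j^2).$$
\end{dfn}

Let $F$ be a totally real field with integers $\OO$. Let $V$ be an anisotropic quadratic space over $F$, of signature $(n,1)$ at a real place $v_0$ and positive definite at the others. Put $G=SO_0(n,1)$. For any lattice $L\subset V$ and any nonzero ideal $\bb\subset\OO$, let $\Gamma(\bb)$ be the group of elements of $SO(L)\cap G$ acting trivially on $L/\bb L$.

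By \cite{VZ}, $H^p(\Gamma(\bb),W_\mu)=0$ unless $i(\mu)\le p\le n-i(\mu)$. The main theorem of \cite{Mi}, proved for the forms $x_1^2+\dots+x_n^2-\sqrt a\,x_{n+1}^2$ over $\Q(\sqrt a)$, says that the remaining groups are nonzero if $\bb$ is sufficiently deep \emph{depending on $\mu$}. By Poincar\'e duality it is enough to consider $1\le p\le n/2$.

\begin{thm}\label{main}
Let $\Gamma$ have finite index in $\Gamma(\bb)$ and let $1\le p\le n/2$. There are constants $c,C>0$ such that the following hold as $\mu$ ranges over the dominant weights with $i(\mu)\le p$.
\begin{enumerate}
\item If $2\notin\bb$, then for all but finitely many $\mu$
$$\dim H^p(\Gamma,W_\mu)\ \ge\ c\,D_p(\mu).$$
\item If $2\in\bb$, for instance if $\bb=\OO$, the same inequality holds for all but finitely many $\mu$ with $|\mu|\equiv p \pmod 2$.
\item If $\Gamma$ is a congruence subgroup and $p\ne\frac{n-1}2$, then for all $\mu$
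$$\dim H^p(\Gamma,W_\mu)\ \le\ C\,D_p(\mu).$$
\end{enumerate}
\end{thm}

No regularity of $\mu$ is assumed. For the harmonic polynomials of degree $k$, that is for $\mu=(k,0,\dots,0)$, the number $D_p(\mu)$ has order $k^{2p-1}$, whereas $\dim W_\mu$ has order $k^{n-1}$. If $b_1=\dots=b_p=k$ it has order $k^{p(p+1)/2}$.

\begin{cor}\label{onelevel}
For each of the forms considered in \cite{Mi} there is a single ideal $\bb$ such that, for all $\mu$ and all $p$,
$$H^p(\Gamma(\bb),W_\mu)\ne0\iff i(\mu)\le p\le n-i(\mu).$$
\end{cor}

\begin{rem}
Since $L$ is arbitrary, statement 2 applies to every arithmetic subgroup of $SO(V)(F)\cap G$. For even $n$ these are, up to conjugacy, all the cocompact arithmetic lattices of $G$. The parity condition cannot be dropped, see Example \ref{parity}. We do not prove the upper bound for $p=\frac{n-1}2$, and we do not treat the other arithmetic lattices which exist for odd $n$.

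Statements 1 and 2 are independent of Arthur's classification \cite{Ar}. Statement 3 and Example \ref{parity} use it. The last hypotheses of \cite{Ar} are supplied by the preprints \cite{AGIKMS} and \cite{HD}.
\end{rem}

We now describe the relation with earlier work. Our classes are theta lifts of holomorphic Siegel cusp forms of genus $p$, and $D_p(\mu)$ is proportional to the formal degree of the discrete series that these forms generate. This way of producing cohomology is due to J.-S. Li \cite{Li1}, who used it for $p<\frac{n-1}4$ at an unspecified level. Funke and Millson \cite{FM} related the lifts to the cycles of \cite{Mi}. Bergeron, Millson and M\oe glin \cite{BMM} proved that the lifts, and the cycles, give all the cohomology of congruence subgroups for $p<n/3$. Injectivity theorems in genus one are in \cite{BF}. Cossutta and Marshall \cite{CM} counted Li's lifts for fixed weight and growing level.

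For growing weight we know of the following. Tong and Wang \cite{TW} obtained nonvanishing results for geodesic cycles with sufficiently regular coefficients. In the middle degrees one has Euler characteristics and Lefschetz numbers, as in \cite{RS}; the case $n=2p$ of Theorem \ref{main} is of this standard kind. For Bianchi groups, lower bounds of order $k$ are in \cite{FGT} and the matching upper bound is due to Fu \cite{Fu}.

For the lower bound we need many cusp forms of a fixed level with nonzero lifts. Limit multiplicity theorems such as \cite{Sh} concern weights moving away from the walls. We need the walls, half-integral weights and nonintegrable discrete series, so we prove the required count directly in \S3. The $L$-values that arise can lie on the edge of the critical strip, and we control them by the transfer theorem of Cai, Friedberg and Kaplan \cite{CFK}. For the upper bound we do not show that all classes are lifts. We count Arthur parameters instead, and this is what allows $p\ge n/3$.

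\section{The upper bound}

In this section we prove statement 3 of Theorem \ref{main}. The following notation is used in the whole paper. The word ``bounded'' and the symbol $\ll$ refer to constants independent of $\mu$. We let $S_0$ be the set of finite places that divide $2\bb$ or the different of $F$, or at which $L$ is not self-dual. We put $K=\prod_{v\ne v_0}K_v$, where $K_v$ is the subgroup of level $\bb$ of $O(L_v)$ for finite $v$, and $K_v=O(V_v)$ for real $v$. We write $[O]=O(V)(F)\backslash O(V)(\A)$. Then $\Gamma(\bb)\backslash G$ is a component of $[O]/K$.

Restriction to a subgroup of finite index is injective on cohomology. So in all three statements we may assume $\Gamma=\Gamma(\bb)$, after deepening $\bb$ in the case of statement 3.

\subsection{The transfer to the general linear group}

\begin{thm}[\cite{CFK}]\label{cfk}
Let $\pi$ be a cuspidal representation of a split symplectic or special orthogonal group, unramified outside a nonempty finite set $T$ of finite places. There is an automorphic representation $\Pi$ of the appropriate general linear group such that $\Pi_v$ is the Langlands transfer of $\pi_v$ for all $v\notin T$, the real places included. At every finite place the twisted $\gamma$-factors of $\pi_v$ and $\Pi_v$ agree. Thus the supercuspidal support of $\Pi_v$ is determined by $\pi_v$, compatibly with parabolic induction.
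\end{thm}

The representation $\Pi$ is a constituent of some
\begin{equation}\label{isob}
\Pi_1|\det|^{t_1}\times\dots\times\Pi_k|\det|^{t_k},
\end{equation}
with $\Pi_j$ unitary cuspidal and $t_j\in\R$. The factors are determined by almost all Satake parameters \cite{JS2}. Every local component of $\Pi_j$ is induced from twists $\delta|\det|^s$ of unitary discrete series with $s$ real and $|s|\le\vartheta$, where $\vartheta<\frac12$ depends only on the rank \cite{MS}.

\subsection{Reduction to a count of parameters}

If $n=2p$, then $\dim W_\mu$ is a constant multiple of $D_p(\mu)$ by Weyl's formula, and the bound is trivial. So assume $p<\frac{n-1}2$ and put $d=N-2p-1\ge2$.

Let $\mathcal R_\mu$ be the set of irreducible $\sigma$ occurring in $L^2([O])$ such that $\sigma^K\neq0$ and $\sigma_{v_0}\otimes W_\mu$ has relative Lie algebra cohomology in degree $p$. Let $m(\sigma)$ be the multiplicity. Matsushima's formula and uniform admissibility \cite{Be} give
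$$\dim H^p(\Gamma,W_\mu)\ll\sum_{\sigma\in\mathcal R_\mu}m(\sigma).$$

\begin{thm}[{\cite[\S\S3--6]{BMM}}]\label{bmm}
Each $\sigma\in\mathcal R_\mu$ has an Arthur parameter $\psi=\boxplus_j\Pi_j[d_j]$, with $\Pi_j$ self-dual and cuspidal. It has the same Satake parameters as $\sigma$ at almost all places and the same infinitesimal character at the real places. After renumbering, $d_1\ge d$.
\end{thm}

The last assertion is the comparison of exponents in \cite{BMM}: the Langlands exponent of $\sigma_{v_0}$, which is $\frac{d-1}2$, is at most $\max_j\frac{d_j-1}2$. We do not use their further conclusion, for $p<n/3$, that $\Pi_1$ is a character.

\begin{lem}\label{fibres}
The $\Pi_j$ which occur have bounded conductor, and $\Pi_j[d_j]$ is orthogonal for even $N$ and symplectic for odd $N$. The sum of $m(\sigma)$ over the $\sigma\in\mathcal R_\mu$ with a given parameter is bounded.
\end{lem}

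\begin{proof}
We pass to a split group, following \cite{GI} and \cite{CZ}. Fix $r>N$ and $r'>2r+1$. For even $N$, take the theta lift of $\sigma$, place by place, to $G^*=Sp_{2r}$. For odd $N$, lift to $Mp_{2r}$ and then to the split group $G^*=SO_{2r'+1}$. Call the result $\Sigma$. These lifts are in the stable range. So $\sigma\mapsto\Sigma$ is injective, and $m(\sigma)$ is at most the multiplicity of $\Sigma$ in the discrete spectrum \cite{Li2}.

By \cite[Theorem 1.5.2]{Ar}, $\Sigma$ belongs to the packet of a discrete parameter $\Psi$. Comparing Satake parameters, we see that $\Psi$ is the sum of a fixed quadratic twist of $\psi$ and of fixed terms $\chi[e]$ with $\chi$ a character. This gives the assertion about types.

Outside $S_0$ the representation $\Sigma$ is unramified. For $v\in S_0$, $\sigma_v$ lies in one of finitely many Bernstein components. Hence so does $\Sigma_v$, by Kudla's theorem on supercuspidal supports \cite{Ku}. Apply Theorem \ref{cfk} to the classical factor of the cuspidal support of $\Sigma$. We find that the $\Pi_j$ are unramified outside $S_0$ and lie in finitely many inertial classes at $S_0$. This bounds their conductors.

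Finally, the local packets are multiplicity free at the finite places \cite{Mo}. So the multiplicity formula bounds the sum in question by the product of the total lengths of the local packets of $\Psi$ at $S_0$ and at the real places. These lengths are bounded in terms of $G^*$ by the explicit constructions of the packets. For finite places see \cite{Mo}. At a real place the packets are obtained by cohomological and parabolic induction from the finitely many unipotent packets \cite{MR}.
\end{proof}

\subsection{The count of parameters}

The infinitesimal character of $\psi$ at $v_0$ is the multiset $\{\pm\ell_1,\dots,\pm\ell_m\}$, in which only $0$ can be repeated. It is cut into \emph{strings}: an entry $c$ of the infinitesimal character of $\Pi_j$ contributes the string $c-\frac{d_j-1}2,\dots,c+\frac{d_j-1}2$ with center $c$. The same holds at the other real places with $\mu=0$. There is a bounded number of ways to cut these multisets into strings and to assign the strings to indices $j$. We fix one of them.

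\begin{lem}\label{selfdual}
Let $c_1>\dots>c_l$ be the positive centers of the strings of $\Pi_j$ at $v_0$. Put $z_j=2$ if two strings of $\Pi_j$ at $v_0$ have center $0$, and $z_j=1$ otherwise. The number of possible $\Pi_j$ is
$$\ll\prod_i c_i^{z_j}\prod_{i<i'}(c_i^2-c_{i'}^2).$$
\end{lem}

\begin{proof}
There are finitely many quadratic characters of bounded conductor, so assume $\Pi_j$ is not a character. It is then a simple generic parameter of one of finitely many quasi-split classical groups $G_j$, and every member of its global packet is discrete automorphic \cite[Theorem 1.5.2]{Ar}. Choose a member $\pi_j$ that is spherical outside $S_0$. At a place of $S_0$ there are only finitely many discrete parameters of Levi subgroups with bounded conductor, up to unramified twist. Hence $\pi_j$ has bounded level.

By Lemma \ref{fibres} the centers are integers if $\Pi_j$ is orthogonal and lie in $\frac12+\mathbb Z$ if it is symplectic. So $\pi_j$ has the infinitesimal character of an algebraic representation $E$ of $G_j$. The exponents of $\Pi_j$ at the real places lie in $\frac12\mathbb Z$ and are at most $\vartheta$ in size, so they vanish. Thus $\pi_j$ is tempered at infinity. It is therefore cuspidal \cite{Wa} and has cohomology with coefficients in $E^*$ \cite[III.5]{BW}.

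Cuspidal cohomology injects into the cohomology of a fixed arithmetic quotient, which has dimension $\ll\dim E$. Since $\pi_j$ determines $\Pi_j$, Weyl's formula for $\dim E$ gives the lemma.
\end{proof}

We can now prove statement 3. Call $\ell_i$ \emph{small} if $i>p$ and $\ell_i>0$. The small entries are $\frac{d-1}2,\frac{d-3}2,\dots$. Their number $s$ satisfies $2s=d$ for odd $N$ and $2s=d-1$ for even $N$. We can have $z_j=2$ only if $N$ is even and $d_j=1$. Hence
$$z_j+2s\le d+1.$$
A string with positive center has no negative entry, since otherwise it would share a nonzero entry with its mirror image.

Consider the top entries of the strings of $\Pi_j$ with positive center. Let $s_j$ of them be small, and let the others be $\ell_i$, $i\in I_j$. The $I_j$ are disjoint subsets of $\{1,\dots,p\}$. Replacing centers by tops changes each factor in Lemma \ref{selfdual} by a bounded ratio. So the number of parameters is
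\begin{equation}\label{count}
\ll\prod_j\Big(\prod_{i\in I_j}\ell_i^{\,z_j+2s_j}\prod_{i<i'\in I_j}(\ell_i^2-\ell_{i'}^2)\Big).
\end{equation}
We claim that this product is at most $D_p(\mu)$. Note that all factors of $D_p(\mu)$ are at least $1$.

A string with positive center and small top has length at most $\frac{d+1}2<d$. Since $d_1\ge d$, we get $s_1=0$ and $z_1=1$. Let $J$ be a string of $\Pi_1$ with center $\ge0$. If $J$ has an entry $\le0$, it contains every small entry, and also a zero when $N$ is even. Then $s_j=0$ and $z_j=1$ for all $j$, and the claim holds.

Otherwise $J$ consists of $a$ entries $\ell_{i'}$ with $i'\le p$ and of $a'$ small entries, where $a+a'\ge d$. For $j\ne1$ we get
$$z_j+2s_j\le d+1-2a'\le a+1.$$
For each $i\in I_j$, $j\neq1$, the product $D_p(\mu)$ contains the factor $\ell_i$ and also the $a$ factors $|\ell_i^2-\ell_{i'}^2|\ge\ell_i$ with $\ell_{i'}\in J$. The latter do not appear in \eqref{count}, so they absorb the extra powers of $\ell_i$. This proves the claim, and with Lemma \ref{fibres} it proves statement 3.

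\section{Siegel cusp forms with prescribed local components}

From now until the end of \S5.1 we assume $1\le p<n/2$, that is, $N\ge2p+2$.

\subsection{The Weil representation and the principal series}

Let $G'$ be $Sp_{2p}$ if $N$ is even and its metaplectic double cover if $N$ is odd. In the second case all representations are genuine. Let $\omega$ be the Weil representation of $G'\times O(V)$ on the Schwartz functions on $V^p$, for the standard additive character $\mathbf e$ of $\A/F$. The group $O(V)$ acts linearly, and the Siegel parabolic acts by
$$\omega(m(a))\varphi(x)=\chi_V(a)|\det a|^{N/2}\varphi(xa),\qquad \omega(n(b))\varphi(x)=\mathbf e(\tfrac12\tr b(x,x))\varphi(x).$$
Here $\chi_V$ is the usual character attached to $V$, which is genuine if $N$ is odd.

An element $z$ over $-1$ is central. We define the \emph{sign} of an irreducible representation $\pi_v$ by $\pi_v(z)=\epsilon(\pi_v)\chi_V(z)$. The rational element $-1$ acts on $\otimes\pi_v$ by $\prod\epsilon(\pi_v)$.

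For characters $\chi=(\chi_1,\dots,\chi_p)$ of $F_v^\times$, let $I(\chi)$ be the representation obtained by normalized induction from the character $\chi_V(a)\prod\chi_i(a_{ii})$ of the Borel subgroup. We call a tuple of characters \emph{regular} if they are unitary and the $\chi_i^{\pm1}$ are all distinct. For regular $\chi$, $I(\chi)$ is irreducible by Bruhat theory.

If $\pi$ is unramified outside $S_0$, then for $v\notin S_0$ the component $\pi_v$ is a constituent of an unramified $I(\chi)$, and we put $\alpha_{i,v}=\chi_i(\varpi_v)$. We let $L(s,\pi)$ be the product over $v\notin S_0$ of $\prod_{i,\pm}(1-\alpha_{i,v}^{\pm1}q_v^{-s})^{-1}$, multiplied by $L^{S_0}(s,\chi_V)$ when $N$ is even.

\begin{dfn}
An irreducible automorphic representation $\pi$ of $G'$ is \emph{good} if it is unramified outside $S_0$ and $\pi_w=I(\chi)$, with $\chi$ regular, for some finite $w\notin S_0$.
\end{dfn}

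\begin{lem}\label{good}
Let $\pi$ be good.
\begin{enumerate}
\item If $\pi$ is cuspidal, then $L(s,\pi)$ has no zero at $s=\frac N2-p$.
\item Let $N$ be even and $v$ real. Then $\pi_v$ is a subquotient of some $\delta_1|\det|^{\nu_1}\times\dots\times\delta_k|\det|^{\nu_k}\rtimes\delta_0$, where the $\delta_i$ are unitary discrete series and $|\mathrm{Re}\,\nu_i|\le\vartheta$.
\item Let $N$ be even, $\pi$ cuspidal, and $v$ a finite place with $\chi_{V,v}=1$. Suppose that $\pi_v$ is a constituent of $I(\chi_1,\dots,\chi_{p-1},|\cdot|^t)$, with $(\chi_i)$ sufficiently near a given regular tuple and $t$ sufficiently near $1$. Then $t=1$.
\end{enumerate}
\end{lem}

\begin{proof}
First let $N$ be even and $\pi$ cuspidal, and take its transfer $\Pi$. The Satake parameters at $w$ have modulus one, so central characters show that all $t_j$ in \eqref{isob} vanish. Hence $\Pi=\Pi_1\times\dots\times\Pi_k$. Statement 1 follows from the nonvanishing of cuspidal $L$-functions on $\mathrm{Re}\,s\ge1$ \cite{JS1,JS2}. Statement 2 follows because $\Pi_v$ is the Langlands transfer of $\pi_v$.

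In statement 3 the supercuspidal support of $\Pi_v$ is $\{\chi_i^{\pm1},|\cdot|^{\pm t},1\}$. It is a union of segments whose centers have exponent at most $\vartheta$. So the segment containing $|\cdot|^t$ contains $|\cdot|^{t-1}$. The only member of the support near the trivial character is $1$, whence $t=1$.

If $\pi$ is not cuspidal, it is a constituent of some $\Pi_1|\det|^{t_1}\times\dots\rtimes\pi_0$ with unitary cuspidal data. Again the $t_j$ vanish, and the Satake parameters of $\pi_{0,w}$ have modulus one. Statement 2 for $\pi$ follows from the same statement for $\pi_0$.

Now let $N$ be odd. Lift $\pi$ in the tower of split odd quadratic spaces having the discriminant of $V$. The first nonzero lift gives a cuspidal representation of some $SO_{2r+1}$. By the unramified correspondence \cite{Ra,Ku} we have $r\ge p$, because $\pi_w$ is tempered. The Satake parameters of the lift are the $\alpha_{i,v}^{\pm1}$ and the $q_v^{\,k}$, $k=\pm\frac12,\dots,\pm(r-p-\frac12)$. Transfer it to $GL_{2r}$.

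The parameters at $w$ of the $j$-th factor of \eqref{isob} are permuted by $\beta\mapsto q_w^{-2t_j}/\bar\beta$, which preserves arguments. The moduli of any two of them have ratio less than $q_w$. So if this factor has a parameter $\alpha_{i,w}^{\pm1}$, regularity forces $t_j=0$. If it has the parameter $q_w^k$, then $t_j=-k$. Thus each $q_w^k$ comes from a Hecke character with $t_j=-k$, and all other factors are unitary. Comparing moduli at any $v\notin S_0$ gives $|\alpha_{i,v}|^{\pm1}\le q_v^\vartheta$. Hence the Euler product converges absolutely at $s=\frac N2-p\ge\frac32$.
\end{proof}

\subsection{A spectral gap}

Let $X=G'_\infty/K'_\infty$, a product of Siegel domains indexed by the real places. Let $\tau_\mu$ be the representation of $K'_\infty$ which is $S_\mu(\C^p)\otimes\det^{N/2}$ at $v_0$ and $\det^{N/2}$ elsewhere. It is the lowest $K'_\infty$-type of a holomorphic discrete series representation $\pi_\mu$, with Harish-Chandra parameter $(\ell_1,\dots,\ell_p)$ at $v_0$. The formal degree $d_\mu$ of $\pi_\mu$ is therefore a constant multiple of $D_p(\mu)$.

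Let $E_\mu$ be the Hermitian holomorphic bundle on $X$ whose $L^2$ holomorphic sections realize $\pi_\mu$. Its $L^2$ sections over the adelic quotient form the space
$$\mathcal L_\mu=\mathrm{Hom}_{K'_\infty}\big(\tau_\mu,L^2(Sp_{2p}(F)\backslash G'(\A))\big).$$
The kernel of $\Box=\db^*\db$ on $\mathcal L_\mu$ comes from the discrete $\pi$ with $\pi_\infty=\pi_\mu$. These are cuspidal \cite{Wa}.

\begin{prop}\label{gap}
There is $\lambda>0$, independent of $\mu$, such that $\Box$ has no spectrum in $(0,\lambda)$ on the part of $\mathcal L_\mu$ coming from good representations.
\end{prop}

\begin{proof}
Suppose $N>2p+2$. Then $E_\mu$ is the tensor product of the canonical bundle, the positive line bundle of weight $\frac N2-p-1$, and $S_\mu$ of the Hodge bundle at $v_0$. The Hodge bundle is Nakano semipositive, and so is every orthogonal summand of its tensor powers. The Bochner--Kodaira--Nakano inequality now bounds the Laplacian on $(0,1)$-forms below by a positive constant independent of $\mu$. The same constant bounds the nonzero spectrum of $\Box$.

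Suppose $N=2p+2$. The representations in the spectral decomposition of $L^2$ are automorphic. On such a $\pi$, a fixed positive multiple of $\Box$ acts by a sum, over the real places, of the nonnegative numbers
$$\Box_v=|\Lambda|^2-(\Lambda',\Lambda').$$
Here $\Lambda'$ is the infinitesimal character of $\pi_v$, and $\Lambda=\mu+\rho$, where $\rho=(p,\dots,1)$ and $\mu$ is read as $0$ if $v\ne v_0$. We show that, for good $\pi$, either $\Box_v=0$ or $\Box_v\ge\frac14-\vartheta^2$.

By Lemma \ref{good}, $\pi_v$ is a subquotient of the representation induced from $\delta\otimes e^\nu$ on a parabolic subgroup with Lie algebra $\mathfrak m+\mathfrak a+\mathfrak n$, with $\delta$ in the discrete series of $M$. Let the Levi subgroup have $a$ factors $GL_1$ and $b$ factors $GL_2$. If $a=b=0$, then $\Box_v$ is an integer. Otherwise, with $\Lambda_\delta$ the infinitesimal character of $\delta$,
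$$\Box_v\ge|\Lambda|^2-|\Lambda_\delta|^2-(a+2b)\vartheta^2.$$
So it suffices to prove $|\Lambda_\delta|^2\le|\Lambda|^2-a-\frac b2$.

Let $E$ be the representation of $Sp_{2p}$ with highest weight $\mu$, and let $\pp'$ be the complexified tangent space of the Siegel domain. The $v$-component of $\tau_\mu$ occurs in $\bigwedge\pp'\otimes E$, since $\det^{p+1}$ is the top exterior power of one of the two summands of $\pp'$. Under the maximal compact subalgebra of $\mathfrak m$ we have $\pp'\cong\pp'_M\oplus\mathfrak a\oplus\mathfrak n$. By Frobenius reciprocity, there is an irreducible $\mathfrak m$-constituent $E'$ of $\bigwedge\mathfrak n\otimes E$ for which the relative Lie algebra complex of $\delta\otimes E'^*$ is nonzero. The Laplacian of this complex is nonnegative. So Kuga's lemma \cite[II.2]{BW} gives $|\Lambda_\delta|\le|\Lambda_{E'}|$.

Choose positive roots so that the roots in $\mathfrak n$ are negative, and let $\rho'$ be their half sum. Then $\Lambda_{E'}$ is the projection orthogonal to $\mathfrak a$ of $\xi+\beta+\rho'$, where $\xi$ is a weight of $E$ and $\beta$ is a sum of distinct roots in $\mathfrak n$. Now $\beta+\rho'$ is a weight of the representation with highest weight $\rho'$. Hence $\xi+\beta+\rho'$ lies in the convex hull of the Weyl orbit of $\Lambda$. By convexity,
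$$|\Lambda_{E'}|^2\le|\Lambda|^2-\min_w\big|(w\Lambda)|_{\mathfrak a}\big|^2.$$
The entries of $\Lambda$ are distinct positive integers. So each $GL_1$ contributes at least $1$ to the last term, and each $GL_2$ contributes some $(\Lambda_i\pm\Lambda_j)^2/2\ge\frac12$.
\end{proof}

\subsection{The Bergman kernel}

We realize each factor of $X$ as the domain of symmetric matrices $Z$ with $1-Z\bar Z>0$. The compression $c_\mu(h)$ of $\pi_\mu(h)$ to $\tau_\mu$ satisfies
\begin{equation}\label{coef}
c_\mu(a_t)=\tau_\mu\big(\mathrm{diag}(\cosh t_i)^{-1}\big)
\end{equation}
on the split torus. This formula holds for the lowest $K'_\infty$-type of any unitary lowest weight module.

Let $B_\mu(Z,Z')$ be the Bergman kernel of $E_\mu$ on $X$, and let $|\cdot|$ denote the Hilbert--Schmidt norm. By \eqref{coef} and Schur orthogonality,
\begin{equation}\label{meas}
dm_\mu=d_\mu^{-1}|B_\mu(Z,0)|^2\,dZ=\frac{d_\mu}{(\dim\tau_\mu)^2}\tr\tau_\mu(1-Z\bar Z)\,dZ
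\end{equation}
is a probability measure, $dZ$ being the invariant measure. When $\mu$ tends to infinity along a wall, $m_\mu$ need not concentrate at $0$. The next lemma is what we use in place of concentration.

\begin{lem}\label{berg}
\begin{enumerate}
\item There are a compact set $X_1\subset X$ and $\kappa>0$ with $m_\mu(X_1)\ge\kappa$ for all $\mu$.
\item If $Z',Z''\in X$ have different components at $v_0$, then for each compact $X_2\subset X$
$$\int_{X_2}|B_\mu(Z,Z')|\,|B_\mu(Z,Z'')|\,dZ=o(d_\mu)\qquad(|\mu|\to\infty).$$
\end{enumerate}
\end{lem}

\begin{proof}
The factors other than $v_0$ do not depend on $\mu$, and we ignore them. Comparing \eqref{meas} for $\mu$ and for $\mu+(1,\dots,1)$ gives
$$\int\det(1-Z\bar Z)\,dm_\mu=\prod_{i\le j\le p}\frac{\ell_i+\ell_j}{\ell_i+\ell_j+2}\ge2^{-p(p+1)/2}.$$
The integrand is at most $1$ and tends to $0$ at infinity. This proves statement 1.

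For statement 2, let $m'_\mu$ and $m''_\mu$ be the translates of $m_\mu$ centered at $Z'$ and $Z''$. It suffices to consider a sequence of weights along which they have vague limits $m'$ and $m''$. We claim that
\begin{equation}\label{rank}
\rk(Z-Z'')>\rk(Z-Z')\quad\text{for $m'$-almost all }Z.
\end{equation}
The rank of a difference is invariant under the group, so we may take $Z'=0$. The density of $m_\mu$ is at most $d_\mu\|1-Z\bar Z\|^{|\mu|}$, where the norm is the operator norm. This tends to $0$ locally uniformly where $\det Z\ne0$. So $m'$ is a $U(p)$-invariant measure carried by the singular matrices.

Let $Z$ have rank $j<p$, and write $Z''=g\,\mathrm{diag}(1,*,\dots,*)\,{}^tg$. There is $k\in GL_p(\C)$ with $kZ\,{}^tk=g\,\mathrm{diag}(0,t,\dots,t,0,\dots,0)\,{}^tg$, where $t$ is large and occurs $j$ times. Then $\rk(kZ\,{}^tk-Z'')>j$. By Zariski density this holds for almost all $k\in U(p)$, which proves \eqref{rank}.

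By symmetry the reverse inequality holds $m''$-almost everywhere, so $m'$ and $m''$ are mutually singular. Choose a continuous $0\le\phi\le1$ for which $\int_{X_2}\phi\,dm'$ and $\int_{X_2}(1-\phi)\,dm''$ are arbitrarily small. By Cauchy--Schwarz our integral, divided by $d_\mu$, is at most
$$\Big(\int_{X_2}\phi\,dm'_\mu\Big)^{1/2}+\Big(\int_{X_2}(1-\phi)\,dm''_\mu\Big)^{1/2}.$$
The lemma follows.
\end{proof}

\subsection{The count of cusp forms}

\begin{thm}\label{many}
Let $S\supset S_0$ be a finite set of finite places, and let $U$ be an open subset of the unitary dual of $G'_S$ containing a tempered representation $\pi^0$. Assume that for some $w\in S-S_0$ the $w$-component of every member of $U$ is an unramified regular $I(\chi)$. Then there is $c>0$ with the following property. For all but finitely many $\mu$ with $\epsilon(\pi_\mu)=\epsilon(\pi^0)$, there are at least $cD_p(\mu)$ mutually orthogonal good cuspidal representations $\pi$ with $\pi_\infty=\pi_\mu$ and $\pi_S\in U$.
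\end{thm}

\begin{proof}
Choose a small compact open $K'_S$ that fixes a nonzero vector of $\pi^0$. Let $e$ be the idempotent that projects to the $K'_S$-fixed vectors with the central character of $\pi^0$. We work with sections fixed by $K'_S$ and by the standard compact subgroups outside $S$. They live on a fixed orbifold $Y$. Fix a compact $\Omega\subset Y$ of positive measure, and write $R$ for the action of $G'_S$.

Let $\eta(Z,Z')$ be a smooth invariant function with $0\le\eta\le1$ and $|\db_Z\eta|\le\varepsilon$. We take it equal to $1$ on $X_1\times\{0\}$ and to $0$ when $Z$ and $Z'$ are far apart. Here $\varepsilon^2=\lambda\kappa/2$, so $\eta$ does not depend on $\mu$. Let $T$ be the operator with kernel $\eta B_\mu$. Then $\db T$ has kernel $(\db_Z\eta)B_\mu$.

Let $A$ be either of these operators, let $k$ be its kernel, and put $\|k\|^2=\int|k(Z,0)|^2dZ$. Thus $\|k\|^2\ge\kappa d_\mu$ for $T$, and $\|k\|^2\le\varepsilon^2d_\mu$ for $\db T$. We claim that for $a\in e\,C^*(G'_S)\,e$,
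\begin{equation}\label{hs}
\|R(a)A1_\Omega\|_{HS}^2=c_0\|a\|_2^2\|k\|^2+o(d_\mu).
\end{equation}
Here $c_0>0$ is independent of $a$, $A$ and $\mu$, and $\|a\|_2$ is the norm of $a$ applied to $e$ in the regular representation.

Suppose first that $a$ is a compactly supported function. Unfolding expresses the left side as an integral, over $(Z',h)$ in a compact lift of $\Omega$, of a sum over $\gamma\in Sp_{2p}(F)$. Only a finite set of $\gamma$ contributes, and it is independent of $\mu$. The terms $\gamma=\pm1$ are equal by the condition on signs, and they give the main term. Any other term is bounded by a constant times
$$\int_{X_2}|B_\mu(Z,Z')|\,|B_\mu(Z,\gamma Z')|\,dZ,$$
for a fixed compact $X_2$. This is at most $d_\mu$, and by Lemma \ref{berg} it is $o(d_\mu)$ for almost all $Z'$. Dominated convergence gives \eqref{hs}. The general case follows by approximation, because $\|R(a)A1_\Omega\|_{HS}\le\|a\|\,\|R(e)A1_\Omega\|_{HS}\ll\|a\|d_\mu^{1/2}$.

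Since $U$ is open, we can choose $a$ that vanishes in every irreducible representation outside $U$ but not in $\pi^0$. Since $\pi^0$ is tempered, $\|a\|_2>0$. Let $P$ be the projection to the holomorphic sections. Proposition \ref{gap} applies to the range of $R(a)$, so
\begin{align*}
\|PR(a)T1_\Omega\|_{HS}^2&\ge\|R(a)T1_\Omega\|_{HS}^2-\lambda^{-1}\|R(a)\db T1_\Omega\|_{HS}^2\\
&\ge\big(\tfrac12c_0\kappa\|a\|_2^2-o(1)\big)d_\mu.
\end{align*}
On the other hand, $T$ is self-adjoint and acts on holomorphic sections by the scalar $\int\eta(Z,0)\,dm_\mu\in[0,1]$. So $PR(a)T1_\Omega$ has operator norm at most $\|a\|$, and its rank is $\gg d_\mu$. Its image lies in the sum of the representations to be counted. Each of these contributes a space of bounded dimension, by uniform admissibility.
\end{proof}

\section{The choice of a Schwartz function}

We need Schwartz functions that are invariant under the \emph{given} group $K$ and whose local zeta integrals
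$$Z_v(\varphi,f)=\int_{G'_v}\<\omega(h)\varphi,\varphi\>\overline{\<\pi_v(h)f,f\>}\,dh$$
do not vanish. The coefficients of $\omega$ are $O(\prod|a_i|^{N/2})$ on the part $|a_i|\le1$ of the split torus. As $N>2p$, the integral converges absolutely when the coefficient of $\pi_v$ is replaced by Harish-Chandra's function $\Xi$. In particular it converges for tempered $\pi_v$.

\subsection{The real places}

Write $V_{v_0}=\R^n\oplus\R$, and let $\varrho$ be the representation of $SO(n)$ with highest weight $(b_1+1,\dots,b_p+1,0,\dots,0)$. By \cite{KV}, the pluriharmonic polynomials on $(\R^n)^p$ contain $\varrho\otimes(S_\mu(\C^p)\otimes\det)$, in degree $|\mu|+p$. Multiply them by the Gaussians at all the real places. We obtain an equivariant map $u\otimes t\mapsto\varphi_{u\otimes t}$ from $\varrho\otimes\tau_\mu$ to $\omega_\infty$, which we take to be isometric. The parity of the polynomials gives
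\begin{equation}\label{sign}
\epsilon(\pi_\mu)=(-1)^{|\mu|+p}.
\end{equation}

\begin{lem}\label{real}
For a unit vector $u\in\varrho$ and an orthonormal basis $t_i$ of $\tau_\mu$,
$$\sum_{i,j}\int_{G'_\infty}\<\omega(h)\varphi_{u\otimes t_i},\varphi_{u\otimes t_j}\>\overline{\<\pi_\mu(h)t_i,t_j\>}\,dh>0.$$
\end{lem}

\begin{proof}
At $v_0$ the variables in $\R^n$ give a lowest weight module with lowest type $S_\mu\otimes\det^{1+n/2}$, to which \eqref{coef} applies. The negative line contributes the coefficient $\prod(\cosh t_i)^{-1/2}$. So the compression of $\omega(h)$ to $u\otimes\tau_\mu$ is $\det(1-Z\bar Z)^{1/2}c_\mu(h)$, where $Z$ is the $v_0$-component of $h\cdot0$. The sum is therefore the integral of $\det(1-Z\bar Z)^{1/2}|c_\mu(h)|^2$.
\end{proof}

\subsection{The finite places}

\begin{prop}\label{finite}
Let $v\in S_0$ and $\epsilon=\pm1$, with $\epsilon=1$ if $2\in\bb\OO_v$. There are a $K_v$-invariant Schwartz function $\varphi_v$ and an open subset $U_v$ of the unitary dual of $G'_v$ such that
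\begin{enumerate}
\item $U_v$ contains a tempered representation of sign $\epsilon$;
\item if $\pi$ is good and cuspidal and $\pi_v\in U_v$, then $\pi_v$ is tempered and $Z_v(\varphi_v,f)\ne0$ for some $f\in\pi_v$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $r$ be the minimum of $p$ and the Witt index of $V_v$. Either $r=p$, or $r=p-1$ and $N=2p+2$. In the second case the anisotropic kernel $V_0$ has dimension four and $\chi_{V,v}=1$. The Weil representation of $SL_2$ attached to $V_0$ is then the orthogonal sum of the $O(V_0)$-invariant functions, which form the Steinberg representation $St$, and of supercuspidal representations \cite{JL}. So the projection $\mathcal P$ onto $St$ is an average, and it preserves positivity.

Suppose $r=0$. If $\epsilon=-1$, take $\varphi_v=1_{y+\bb L_v}-1_{-y+\bb L_v}$ with $y\in L_v$ primitive. This is nonzero and odd, so it has a component in a supercuspidal $\delta$ of sign $-1$, and we take $U_v=\{\delta\}$. If $\epsilon=1$, take $\varphi_v=1_{L_v}$; the argument below applies with empty tuples.

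Suppose $r\ge1$. Choose a basis $y=(y_1,\dots,y_r)$ of an isotropic subspace, with $y_1$ primitive in $L_v$. For $x\in V_v^p$ put $x'=(x_1,\dots,x_r)$. Let $\varphi=\varphi_v$ be the characteristic function of a compact open $K_v$-stable neighborhood of $y$, or of $(y,0)$ if $r=p-1$. We choose it so that on this neighborhood $x'$ has rank $r$ and $x_1\equiv y_1$ modulo $\bb L_v$.

We consider unitary tuples $\chi=(\chi_1,\dots,\chi_r)$ with a fixed restriction to the units. All $\chi_i$ are unramified, except that for $\epsilon=-1$ the character $\chi_1$ is trivial on $1+\bb\OO_v$ and has $\chi_1(-1)=-1$. Put $J(\chi)=I(\chi)$ if $r=p$, and $J(\chi)=\chi_1\times\dots\times\chi_r\rtimes St$ otherwise. This is tempered and has sign $\epsilon$. Let $Q$ be the parabolic subgroup from which it is induced.

Take a small principal congruence subgroup $K''$ fixing $\varphi$. Let $f_u\in J(\chi)$ be the $K''$-fixed vector supported on $QK''$ with $f_u(1)=u$. Here $u=1$ if $r=p$. Otherwise $u$ runs over an orthonormal basis of the vectors of $St$ fixed by $K''\cap SL_2$. Unfolding, which is justified by the bound by $\Xi$, shows that $Z_v(\varphi,f_u)$ is a fixed positive multiple of
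$$\int_Q\<\omega(h)\varphi,\varphi\>\overline{\<f_u(h),u\>}\,d_lh.$$

We integrate first over the unipotent radical of the parabolic with Levi factor $GL_r\times Sp_{2(p-r)}$. The map $x\mapsto((x_i,x_j))_{i\le r,\ i\le j}$ is a submersion on the support of $\varphi$. So the integral over the $n(b)$ restricts $x$ to the zero fiber, by Fourier inversion. If $r=p-1$, the rest of the radical translates $x_p$ by the span $\<x'\>$. In that case let $\varphi_{x'}$ be the function on $\<x'\>^\perp/\<x'\>\cong V_0$ obtained by integrating $\varphi(x',\cdot)$ along $\<x'\>$. The map $\varphi\mapsto\varphi_{x'}$ commutes with $SL_2$, and by Schur orthogonality the integral over $SL_2$, summed over $u$, produces $\mathcal P$. If $r=p$, put $\varphi_{x'}=\varphi(x')$ and $\mathcal P=1$. In both cases we obtain
$$\sum_uZ_v(\varphi,f_u)=\int\!\!\int\prod_{i\le r}\overline{\chi_i(a_{ii})}\ \<\mathcal P\varphi_{x'a},\varphi_{x'}\>\,dx'\,da.$$
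Here $a$ runs over the upper triangular matrices in $GL_r$, and $x'$ over the bases of isotropic $r$-planes. The measures are smooth, positive and independent of $\chi$.

The function $\<\mathcal P\varphi_{x'a},\varphi_{x'}\>$ is nonnegative, has compact support, and is positive near $(1,y)$. So the right side is a Laurent polynomial in the $\chi_i(\varpi)$. Its constant term is the integral over the $a$ with unit diagonal. On the support such an $a$ has $a_{11}\equiv1$ modulo $\bb$, so the characters equal $1$ and the constant term is positive. Hence the sum is nonzero for all unitary $\chi$ near some regular $\chi^0$.

Let $U_v$ consist of the unitary representations whose supercuspidal support is close to that of $J(\chi^0)$. This is open, because the Bernstein center acts by continuous functions. If $r=p$, a member of $U_v$ is a constituent of $I(\chi)$ with $\chi$ near $\chi^0$. As it is Hermitian, $\bar\chi^{-1}$ is a Weyl conjugate of $\chi$. The regularity of $\chi^0$ forces $\bar\chi^{-1}=\chi$. So this member is $J(\chi)$ with $\chi$ regular, and we are done.

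If $r=p-1$, Lemma \ref{good} and the same argument show that $\pi_v$ has support $(\chi,|\cdot|)$ with $\chi$ regular. There are two irreducible representations with this support, $J(\chi)$ and $\chi\rtimes1$. Choose $b$ in the Hecke algebra that kills $\chi^0\rtimes1$ and has norm $>1$ in $J(\chi^0)$. We add to the definition of $U_v$ the open condition $\|\pi_v(b)\|>1$. This excludes $\chi\rtimes1$ for $\chi$ near $\chi^0$.
\end{proof}

\section{The nonvanishing theorem}

We now prove statements 1 and 2 of Theorem \ref{main}.

\subsection{The case $p<n/2$}

For a cusp form $f$ on $G'$ and a Schwartz function $\varphi$ on $V(\A)^p$, put
$$\theta(\varphi,f)(g)=\int_{Sp_{2p}(F)\backslash G'(\A)}\sum_{x\in V^p}\omega(h)\varphi(g^{-1}x)\,\overline{f(h)}\,dh,\qquad g\in[O].$$
Since $V$ is anisotropic, the Siegel--Weil formula holds without regularization. Together with the doubling method it gives the Rallis inner product formula. We use it in the following form; see \cite{KR,Li1}, and \cite{GQT} for both parities of $N$.

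\begin{thm}\label{rallis}
Lifts from orthogonal cuspidal representations are orthogonal in $L^2([O])$. Let $\pi$ be cuspidal and tempered at $S_0$ and at infinity. Let $f\in\pi$ and $\varphi$ be factorizable, with the standard spherical factors outside $S_0$. Then $\|\theta(\varphi,f)\|^2$ is the value at $s=\frac N2-p$ of $L(s,\pi)Z(s)$. The function $Z(s)$ is holomorphic at this point, and its value there is a nonzero constant times $\prod_{v\in S_0\cup\infty}Z_v(\varphi_v,f_v)$. The polarized identity also holds.
\end{thm}

Fix the parity of $|\mu|+p$. Choose signs $\epsilon_v$, $v\in S_0$, as in Proposition \ref{finite}, with product $(-1)^{|\mu|+p}$. For even parity we take them all to be $1$. For odd parity we use a place with $2\notin\bb\OO_v$. This is the only use of the hypothesis in statement 1. Let $\varphi_{\rm fin}$ be the product of the resulting $\varphi_v$ and of the characteristic functions of $L_v^p$, $v\notin S_0$. We consider lifts with Schwartz functions $\varphi_{u\otimes t}\otimes\varphi_{\rm fin}$. They are right $K$-invariant.

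Theorem \ref{rallis} concerns all of $[O]/K$, whereas we need the single component $\Gamma\backslash G$.

\begin{lem}\label{component}
There are a nonempty finite set $S_1$ of finite places outside $S_0$ and nonempty open sets $U_w$, $w\in S_1$, of unramified regular principal series, with the following property. Let $\theta,\theta'$ be such lifts from cuspidal representations with components in $U_w$ for all $w\in S_1$. Then their inner product over $\Gamma\backslash G$ is a fixed positive multiple of their inner product over $[O]$.
\end{lem}

\begin{proof}
By strong approximation, $O(V)(F)\,G\,K$ contains the image of $Spin(V)(\A)$. It is thus a normal subgroup of $O(V)(\A)$ with finite abelian quotient. It suffices to arrange that $\<\xi\theta,\theta'\>=0$ for each nontrivial character $\xi$ of this quotient.

Suppose $\xi$ is trivial on $SO(V)(\A)$. The product of the two theta kernels is a sum over $x\in V^{2p}$. The stabilizer of $x$ is the orthogonal group of the nonzero nondegenerate space $x^\perp$, and $\xi$ is nontrivial on its adelic points. So on unfolding, every orbit contributes zero.

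Otherwise, by weak approximation, $\xi$ is nontrivial on $SO(V_w)$ for some finite $w\notin S_0$. There it is given by the parity of the valuation of the spinor norm. Hence multiplication by $\xi$ anticommutes with Kneser's neighbor operator $T_w$, which is self-adjoint. By the unramified correspondence \cite{Ra}, $T_w$ acts on a lift by a nonconstant Laurent polynomial in the $\alpha_{i,w}$, real when they have modulus one. Choose $U_w$ on which it has a constant nonzero sign. As in Proposition \ref{finite}, such a set can be taken open in the unitary dual. Then $\xi\theta$ and $\theta'$ have eigenvalues of opposite signs, so they are orthogonal.

We let $S_1$ consist of these places. If there are none, we take any one place outside $S_0$.
\end{proof}

Apply Theorem \ref{many} with $S=S_0\cup S_1$ and $U=\prod U_v$. The condition on signs holds by \eqref{sign}. For all but finitely many $\mu$ of our parity we get $\gg D_p(\mu)$ orthogonal good cuspidal representations $\pi$. For each one choose $f_{\rm fin}=\otimes f_v$, spherical outside $S_0$, with $Z_v(\varphi_v,f_v)\ne0$ for $v\in S_0$. Define
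$$\Theta_\pi:\varrho\longrightarrow C^\infty([O]/K),\qquad\Theta_\pi(u)=\sum_i\theta(\varphi_{u\otimes t_i}\otimes\varphi_{\rm fin},\ t_i\otimes f_{\rm fin}).$$
This map is $SO(n)$-equivariant. By Theorem \ref{rallis}, Lemma \ref{good} and Lemma \ref{real}, the $\Theta_\pi$ are nonzero and mutually orthogonal. By Lemma \ref{component} they remain so on $\Gamma\backslash G$.

It remains to turn them into cohomology classes. Let $\pp=\C^n$ be the complexified tangent space of $\mathbb H^n$. The restriction of $W_\mu\cong W_\mu^*$ to $SO(n)$ contains the representation with highest weight $\mu$. So $\varrho$ is a quotient of $\bigwedge^p\pp\otimes W_\mu^*$, and $\Theta_\pi$ defines an element of
$$\mathrm{Hom}_{SO(n)}\big(\textstyle\bigwedge^p\pp,\ C^\infty(\Gamma\backslash G)\otimes W_\mu\big).$$
This is a $p$-form on $\Gamma\backslash\mathbb H^n$ with coefficients in $W_\mu$. By the correspondence of infinitesimal characters \cite{Pr}, the functions $\Theta_\pi(u)$ have infinitesimal character
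$$\big(\ell_1,\dots,\ell_p,\tfrac N2-p-1,\dots,\tfrac N2-m\big),$$
which is that of $W_\mu$. By Kuga's lemma the forms are harmonic. They are linearly independent, so $\dim H^p(\Gamma,W_\mu)\gg D_p(\mu)$.

\subsection{The case $n=2p$}

Here $\dim W_\mu$ is a constant multiple of $D_p(\mu)$. For $g\ne1$ in the compact group $SO(2p+1)$ we have $\tr(g|W_\mu)/\dim W_\mu\to0$ as $|\mu|\to\infty$ \cite{Rag}. Apply this to the finite stabilizers of the cells of a $\Gamma$-invariant triangulation of $\mathbb H^n$. It shows that the Euler characteristic of $H^*(\Gamma,W_\mu)$, divided by $\dim W_\mu$, tends to the orbifold Euler characteristic, which is not zero. So it suffices to show that $\dim H^j(\Gamma,W_\mu)=o(\dim W_\mu)$ for $j\ne p$.

This is clear for $n=2$. For $n\ge4$ we have $F\ne\Q$, because $V$ is anisotropic. After a Galois conjugation, which preserves dimensions, $W_\mu$ is a unitary representation of $\Gamma$ whose normalized character tends to that of the regular representation. The normalized spectral measures of the combinatorial Laplacians therefore converge weakly to their $L^2$ counterparts. Hence
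$$\limsup\ \dim H^j(\Gamma,W_\mu)/\dim W_\mu\le b_j^{(2)}(\Gamma),$$
which vanishes for $j\ne p$ (see \cite{Lu}). This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{onelevel}]
By Theorem \ref{main} and Poincar\'e duality, only finitely many pairs $(p,\mu)$ with $i(\mu)\le p\le n-i(\mu)$ have $H^p(\Gamma(3\OO),W_\mu)=0$. For each of them \cite{Mi} provides an ideal at which the group is nonzero. Take $\bb$ to be the product of these ideals and $3\OO$.
\end{proof}

\section{The parity condition}

We end with a lattice for which all the groups omitted from statement 2 vanish, in the degrees $p<n/3$.

\begin{ex}\label{parity}
Let $n=8k$, $F=\Q(\sqrt2)$ and $L=E\oplus\OO y_0$. Here $E=E_8^k\otimes\OO$, the quadratic form $q$ takes the value $1$ on the roots, and $q(y_0)=-(1+\sqrt2)$. Let $\Gamma=\Gamma(\OO)$. We claim that
$$H^p(\Gamma,W_\mu)=0\quad\text{if }0<p<n/3\text{ and }|\mu|+p\text{ is odd}.$$

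Let $x\in V^p$ span a totally positive subspace of dimension $p$. At each finite place, $E_v\cap x^\perp$ contains an even unimodular lattice of rank at least $n-2p\ge2$. So it contains a vector $y$ with $q(y)=q(y_0)$. On $E$ the element $-1$ is a product of reflections in roots, so on $V$ it has spinor norm $q(y_0)$. Thus minus the reflection in $y$ lies in $SO(L_v)$, has trivial spinor norm, and sends $x$ to $-x$.

There is also an element of $SO(V)(F)$ sending $x$ to $-x$. We can make its spinor norm trivial by multiplying it by an element of $SO(x^\perp)$. Strong approximation for $Spin(x^\perp)$ now gives $\gamma\in\Gamma$ with $\gamma x=-x$.

Let $\Gamma'\subset\Gamma$ be a neat normal congruence subgroup. By \cite{BMM}, $H^p(\Gamma',W_\mu)$ is spanned by the duals of the totally geodesic cycles attached to such $x$, with coefficients homogeneous of degree $|\mu|$ in $x$. The element $\gamma$ multiplies the orientation of the cycle by $(-1)^p$ and its coefficient by $(-1)^{|\mu|}$. So the average of each of these classes over $\Gamma/\Gamma'$ is zero, and the claim follows.
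\end{ex}

\end{document}
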